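# A short proof of the embedding criterion for maximal tori in orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Bayer-Fluckiger's criterion for embedding a torus of prescribed type in an orthogonal group over a global field of characteristic $\neq 2$. One definition in the original statement has to be amended, and we determine exactly when the amendment matters.

## Introduction

Let $q$ be a quadratic space over a global field of characteristic $\neq 2$. The maximal tori of $O(q)$ correspond to étale algebras with involution $(E,\sigma)$. Prasad and Rapinchuk [PR] proved that the existence of a torus of type $(E,\sigma)$ obeys the Hasse principle when $E$ is a field, but not in general. Lee [L] showed that the Brauer–Manin obstruction is the only one, and Bayer-Fluckiger [B1, Theorem 3.2.1] gave an explicit criterion. The criterion was extended to all classical groups in [BLP1, Theorem 4.6.1]. Simpler formulations, deduced from that theorem, appear in [B2] and [BLP2].

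This note gives a simpler proof of the criterion of [B1]. Write $E=\prod_{i\in I}K_i$, and let $\mathcal C(E,q)$ be the set of collections of local decompositions of $q$ adapted to this product. Each collection assigns a parity to every $i\in I$. We call it *balanced* if each component of a certain graph on $I$ contains an even number of odd indices (see §3 for the definitions).

**Theorem.** *The group $O(q)$ has a maximal torus of type $(E,\sigma)$ over every completion if and only if $\mathcal C(E,q)\neq\emptyset$. It has one over the global field if and only if $\mathcal C(E,q)$ contains a balanced collection.*

In [B1] the collection is only asked to be *connected*, meaning that every odd index is joined by a path to another odd index. The proof there removes odd indices in pairs, and so requires a balanced collection. We prove the statement as worded in [B1] whenever at most one component has more than two elements. For every other $E$ we show that this wording fails for some $q$ (see 3.3 and 4.2). The Hasse principle of [B1] and its theorem on CM algebras are unaffected, and are also proved here (see 3.1 and 4.1).

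The earlier explicit criteria rest on a computation of Hasse invariants of trace forms: Milnor's theorem [M, 2.7] in [B1], and the corestriction formula of [BCM] in [BLP1]. We assume neither. We need only the elementary formulas for the Hasse invariant of an orthogonal sum and of a scalar multiple. The proof of the Theorem also avoids three further ingredients of [B1]: Chebotarev's theorem, the existence theorem for forms with given localizations, and a separate treatment of the case where $E$ is a field.

The main tool is Lemma 2.1.1, which prescribes a trace form at all places but one and lets reciprocity decide the last. This device comes from [PR, §7]. Our observation is that the same lemma also gives the local result for which Milnor's theorem was needed, by moving the question to an unramified place. The modification of two factors at a common non-split place is taken from [B1], and the language of components from [B2], [B3] and [BLP2].

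## §1. Notation and classical facts

All fields have characteristic $\neq 2$.

### 1.1. Quadratic spaces

Quadratic spaces are non-degenerate. For $q=\langle c_1,\dots,c_m\rangle$ over a field $k$, put $\operatorname{disc}q=(-1)^{m(m-1)/2}\det q\in k^\times/k^{\times2}$. Let $w(q)=\sum_{i<j}(c_i,c_j)\in{\rm Br}_2(k)$ be the Hasse invariant. Bilinearity of the symbol and the relation $(\lambda,\lambda)=(\lambda,-1)$ give

$$w\Big(\bigoplus_i q_i\Big)=\sum_i w(q_i)+\sum_{i<j}(\det q_i,\det q_j),\tag{1}$$

$$w(\lambda q)=w(q)+(\lambda,\operatorname{disc}q)\qquad(\lambda\in k^\times,\ \dim q\text{ even}).\tag{2}$$

### 1.2. Tori and trace forms

Let $F$ be an étale $k$-algebra of rank $n$, let $\theta\in F^\times$, and let $E=F[X]/(X^2-\theta)$, with the involution $\sigma:X\mapsto -X$. We write $\operatorname{disc}E$ for the determinant of the form ${\rm Tr}_{E/k}(xy)$. For $a\in F^\times$, define a quadratic space on $E$ by
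$$t_a(x,y)={\rm Tr}_{E/k}(ax\sigma(y)).$$

Let $(W,q)$ be a quadratic space of dimension $2n$. A maximal torus of $O(q)$ *of type* $(E,\sigma)$ is the image of the torus $x\sigma(x)=1$ under an algebra embedding $E\to{\rm End}(W)$ that carries $\sigma$ to the adjoint involution of $q$. If such a torus exists, the pair $(E,q)$ is called *realizable*. The next lemma is standard (cf. [PR, 7.1]).

**Lemma 1.2.1.**

(i) *The pair $(E,q)$ is realizable if and only if $q\simeq t_a$ for some $a\in F^\times$.*

(ii) *We have $\operatorname{disc}t_a=\operatorname{disc}E$.*

(iii) *If $a/b\in N_{E/F}(E^\times)$, then $t_a\simeq t_b$.*

(iv) *If $\theta$ is a square in $F$, then $t_a$ is hyperbolic.*

**Proof.** (i) The action of $E$ on itself realizes $(E,t_a)$. Conversely, an embedding makes $W$ a faithful $E$-module of dimension $\dim_kE$, so we may take $W=E$. Write the linear form $q(\cdot,1)$ as $z\mapsto{\rm Tr}(az)$. Then $q(x,y)=q(x\sigma(y),1)={\rm Tr}(ax\sigma(y))$. Symmetry gives $\sigma(a)=a$, and non-degeneracy makes $a$ a unit.

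(ii) The map $y\mapsto a\sigma(y)$ has determinant $(-1)^nN_{F/k}(a)^2$, so $\det t_a=(-1)^n\operatorname{disc}E$.

(iii) If $a=bz\sigma(z)$, multiplication by $z$ is an isometry.

(iv) Here $E\simeq F\times F$ with $\sigma$ exchanging the factors, and $F\times0$ is totally isotropic. ∎

### 1.3. Global fields

From now on $k$ is a global field. At a place $v$, we regard symbols and Hasse invariants as elements of $\mathbf Z/2$. For a space $q$ over $k$ we put $w_v(q)=w(q\otimes k_v)$. We use four textbook facts.

**(A)** Over a non-archimedean local field, the Hilbert symbol is non-degenerate, and quadratic spaces are classified by dimension, discriminant and Hasse invariant [O'M, 63:13, 63:20].

**(B)** Spaces over $k$ that are isomorphic over every $k_v$ are isomorphic (Hasse–Minkowski, [O'M, 66:4]). The invariants $w_v(q)$ are almost all zero, and their sum is zero (Hilbert reciprocity, see [T]).

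**(C)** A non-square in a global field remains a non-square at infinitely many places [O'M, 65:15].

**(D)** Let $K/F$ be a quadratic extension of global fields. For a place $\mathfrak p$ of $F$, the group $G_{\mathfrak p}=F_{\mathfrak p}^\times/N((K\otimes_FF_{\mathfrak p})^\times)$ is trivial if $\mathfrak p$ splits in $K$, and is $\mathbf Z/2$ otherwise. The sequence
$$F^\times\longrightarrow\bigoplus_{\mathfrak p}G_{\mathfrak p}\xrightarrow{\ \text{sum}\ }\mathbf Z/2$$
is exact. This is Artin reciprocity for $K/F$ [T, §§5–6]; compare [O'M, 71:19].

## §2. Local realizations

As in [B1], let $E=\prod_{i\in I}K_i$ have rank $2n$, where each $K_i$ is a $\sigma$-stable separable field extension of $k$, quadratic over its fixed field $F_i$. Write $K_i=F_i(\sqrt{\theta_i})$ and $F=\prod F_i$. For $a=(a_i)\in F^\times$ we have $t_a=\bigoplus t_{a_i}$. A superscript $v$ on an algebra denotes extension of scalars to $k_v$. Throughout, $q$ is a space of dimension $2n$ over $k$.

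Let $V_i$ be the set of places of $k$ that lie under some place of $F_i$ not split in $K_i$. By (C), the set $V_i$ is infinite.

### 2.1. Leaving one place free

**Lemma 2.1.1.** *Fix $i\in I$ and $u\in V_i$. For each $v\neq u$, let $p^v$ be a space over $k_v$ with $(K_i^v,p^v)$ realizable. Assume that $w(p^v)=0$ for almost all $v$. Then there is $a\in F_i^\times$ such that*
$$t_a\otimes k_v\simeq p^v\ \text{ for all }v\neq u,\qquad w_u(t_a)=\sum_{v\neq u}w(p^v).$$

**Proof.** Write $p^v\simeq t_{a^v}$ with $a^v\in(F_i^v)^\times$. For almost all $v$, the spaces $p^v$ and $t_1$ have the same dimension, discriminant and Hasse invariant. By (A) we may take $a^v=1$ at these places.

The $a^v$ then define classes in $G_{\mathfrak p}$, almost all trivial, for the places $\mathfrak p\nmid u$ of $F_i$. Some $\mathfrak p\mid u$ has $G_{\mathfrak p}=\mathbf Z/2$, so we can complete these classes to a family with sum zero. By (D), this family comes from some $a\in F_i^\times$. The first assertion follows from Lemma 1.2.1 (iii), and the second from Hilbert reciprocity. ∎

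### 2.2. Non-split places

The next statement is usually obtained from [M, 2.7]. We deduce it from Lemma 2.1.1.

**Lemma 2.2.1.** *Let $u\in V_i$ be finite. Then $w_u(t_a)$ takes both values $0$ and $1$ as $a$ runs over $F_i^\times$.*

**Proof.** Choose a finite place $v\in V_i$, different from $u$ and unramified in $K_i$. Then $K_i^v=L\times L'$, where $L$ is a $\sigma$-stable field on which $\sigma$ is non-trivial. The extension $L/k_v$ is unramified of even degree. Frobenius therefore permutes the embeddings of $L$ in a single cycle of even length. This permutation is odd, so $\operatorname{disc}L$ is not a square.

By (A), there is $\lambda\in k_v^\times$ with $(\lambda,\operatorname{disc}L)\neq0$. The space $p^v=t_{(\lambda,1)}$ is obtained from $t_1\otimes k_v$ by multiplying the summand on $L$ by $\lambda$. By (1), (2) and Lemma 1.2.1 (ii), we have $w(p^v)=w_v(t_1)+1$.

Apply Lemma 2.1.1 to this space at $v$ and to $t_1$ at all places other than $u$ and $v$. We obtain $a\in F_i^\times$ with
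$$w_u(t_a)=1+\sum_{v'\neq u}w_{v'}(t_1)=1+w_u(t_1).\qquad∎$$

**Lemma 2.2.2.** *If $V_i\cap V_j$ is not empty, then it contains a finite place.*

**Proof.** No complex place lies in $V_i$, so suppose that $v\in V_i\cap V_j$ is real. Embed $F_i$ and $F_j$ in $k_v=\mathbf R$ over $k$ so that $\theta_i$ and $\theta_j$ become negative. Let $M\subset\mathbf R$ be the number field generated by the two images, $\sqrt{-\theta_i}$ and $\sqrt{-\theta_j}$.

By (C), there is a finite place $\mathfrak P$ of $M$ at which $-1$ is not a square. Then neither $\theta_i$ nor $\theta_j$ is a square in $M_{\mathfrak P}$. Hence the place of $k$ under $\mathfrak P$ lies in $V_i\cap V_j$. ∎

### 2.3. The local conditions in terms of invariants

This subsection is needed only for Corollaries 3.1.2 and 4.1.1.

For a real place $v$, let $m_v$ be the number of real places of $F$ above $v$ that become complex in $E$, and put $\rho_v=n-m_v$. Thus $\rho_v$ counts the remaining places above $v$, the complex ones twice.

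The *signature condition* asks that, at each real $v$, the signature of $q$ be $(2s+\rho_v,2s'+\rho_v)$ with integers $s,s'\geq0$. The *hyperbolicity condition* asks that $w_v(q)=w_v(h)$ for every $v\notin\bigcup V_i$, where $h$ is hyperbolic of dimension $2n$.

**Proposition 2.3.1.** *The pair $(E,q)$ is realizable over every $k_v$ if and only if $\operatorname{disc}q=\operatorname{disc}E$ and the signature and hyperbolicity conditions hold.*

**Proof.** At a real place, $t_a$ is the sum of a hyperbolic space of dimension $2\rho_v$ and of $m_v$ definite planes, whose signs can be chosen freely. So the signature condition is equivalent to realizability at the real places. The other two conditions are necessary by Lemma 1.2.1 (ii), (iv) and by (C).

Conversely, assume the three conditions. Complex places impose nothing. At a finite place $v$, by (A) it suffices to find $a$ with $w_v(t_a)=w_v(q)$. If $v\notin\bigcup V_i$, take $a=1$. If $v\in V_i$, vary the $i$-th component of $a$, using Lemma 2.2.1 and (1). ∎

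## §3. The embedding criterion and the Hasse principle

Make $I$ into a graph by joining distinct $i$ and $j$ when $V_i\cap V_j\neq\emptyset$. In the notation of [B1], this is the condition $\Sigma_{i,j}\neq\Sigma_k$. By a *component* we mean a connected component of this graph.

### 3.1. A sufficient condition

**Theorem 3.1.1.** *Assume that the graph $I$ is connected. If $(E,q)$ is realizable over every $k_v$, then it is realizable over $k$.*

This contains [B1, Theorem 3.1.1], where one vertex is assumed to be joined to all the others. The proof is at the end of 3.2. Combining the theorem with Proposition 2.3.1, we obtain:

**Corollary 3.1.2.** *Assume that the graph $I$ is connected. Then $(E,q)$ is realizable if and only if $\operatorname{disc}q=\operatorname{disc}E$ and the signature and hyperbolicity conditions hold.*

### 3.2. The general criterion

**Notation.** Let $\mathcal C(E,q)$ be the set of collections $C=(q_i^v)$, indexed by $i\in I$ and the places $v$ of $k$, such that:

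(i) $q_i^v$ is a space over $k_v$ and $(K_i^v,q_i^v)$ is realizable;

(ii) $q\otimes k_v\simeq\bigoplus_iq_i^v$ for every $v$;

(iii) $w(q_i^v)=0$ for almost all $(i,v)$.

Put $e_i(C)=\sum_vw(q_i^v)\in\mathbf Z/2$. This is the parity of the number $|S_i(C)|$ of [B1]. The index $i$ is *odd* if $e_i(C)=1$.

**Definition.** The collection $C$ is *balanced* if every component contains an even number of odd indices.

**Theorem 3.2.1.**

(a) *The pair $(E,q)$ is realizable over every $k_v$ if and only if $\mathcal C(E,q)\neq\emptyset$.*

(b) *The pair $(E,q)$ is realizable over $k$ if and only if $\mathcal C(E,q)$ contains a balanced collection.*

**Proof.** (a) Conditions (i) and (ii) imply realizability over every $k_v$. Conversely, suppose that $q\otimes k_v\simeq t_{a^v}$ for all $v$. At almost all places, $q$ and $t_1$ have the same dimension, discriminant and Hasse invariant, so we may take $a^v=1$ there. The spaces $q_i^v=t_{a_i^v}$ then satisfy (i)–(iii).

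(b) If $q\simeq t_a$, the localizations of the $t_{a_i}$ form a collection in $\mathcal C(E,q)$. By Hilbert reciprocity it has no odd index.

Conversely, let $C$ be balanced. We first remove its odd indices. Given an edge $\{i,j\}$, choose a finite place $u\in V_i\cap V_j$ by Lemma 2.2.2. Using Lemma 2.2.1, replace each of $q_i^u$ and $q_j^u$ by a space that satisfies (i) and has the opposite Hasse invariant. Dimensions and determinants do not change. By (1), the Hasse invariant of $\bigoplus_lq_l^u$ does not change either, so (ii) is preserved by (A).

This operation can be applied to any element of $\mathcal C(E,q)$. It adds $1$ to $e_i$ and $e_j$ and fixes the other parities. Applied to the successive edges of a path, it changes only the parities of the two ends. Since $C$ is balanced, its odd indices can be divided into pairs, each joined by a path. We may therefore assume that $e_i(C)=0$ for all $i$.

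Now fix $i$ and a finite place $u\in V_i$. Lemma 2.1.1 gives $a_i\in F_i^\times$ with $t_{a_i}\otimes k_v\simeq q_i^v$ for all $v\neq u$, and
$$w_u(t_{a_i})=\sum_{v\neq u}w(q_i^v)=w(q_i^u).$$
By (A), we also have $t_{a_i}\otimes k_u\simeq q_i^u$. By (ii), the spaces $q$ and $\bigoplus_it_{a_i}$ are isomorphic at every place. Hence they are isomorphic over $k$, and $(E,q)$ is realizable. ∎

**Lemma 3.2.2.** *Every $C\in\mathcal C(E,q)$ has an even number of odd indices.*

**Proof.** By Lemma 1.2.1 (ii), the determinant of $q_i^v$ is represented by an element $d_i\in k^\times$ independent of $v$. By (1),
$$\sum_iw(q_i^v)=w_v(q)+\sum_{i<j}(d_i,d_j)_v.\tag{3}$$
Sum over $v$ and apply Hilbert reciprocity. ∎

**Proof of Theorem 3.1.1.** By Theorem 3.2.1 (a), there is some $C\in\mathcal C(E,q)$. As $I$ has only one component, $C$ is balanced by Lemma 3.2.2. Now apply Theorem 3.2.1 (b). ∎

### 3.3. Connected collections

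We now compare Theorem 3.2.1 with the wording of [B1]. There, $C$ is called *connected* if no component contains exactly one odd index. In particular, balanced collections are connected.

The next proposition shows that balance can be tested on any one collection. It corresponds to [BLP1, Theorem 4.4.1].

**Proposition 3.3.1.** *For each component $J$, the sum $\sum_{i\in J}e_i(C)$ is independent of $C\in\mathcal C(E,q)$.*

**Proof.** Take two collections and a place $v$. Let $\delta_i$ be the difference of their Hasse invariants at $(i,v)$. By (3), we have $\sum_{i\in I}\delta_i=0$. If $v\notin V_i$, both spaces are hyperbolic and $\delta_i=0$. The indices $i$ with $v\in V_i$ all lie in a single component. Hence $\sum_{i\in J}\delta_i=0$ for every $J$, and we sum over $v$. ∎

**Proposition 3.3.2.** *The following are equivalent:*

(a) *At most one component has more than two elements.*

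(b) *For every $q$, the pair $(E,q)$ is realizable if and only if $\mathcal C(E,q)$ contains a connected collection.*

**Proof.** Assume (a), and let $C$ be connected. A component with at most two elements contains either $0$ or $2$ odd indices. By Lemma 3.2.2, the remaining component, if there is one, also contains an even number of them. So connected and balanced are equivalent, and (b) follows from Theorem 3.2.1.

Suppose that (a) fails. Choose three indices in each of two components. For these six indices $i$, choose distinct finite places $v_i\in V_i$. Start with the localizations of the forms $t_1$ of all the factors of $E$. By Lemma 2.2.1, reverse the Hasse invariant at the six pairs $(i,v_i)$, keeping condition (i). Call the result $C=(q_i^v)$.

The spaces $\bigoplus_iq_i^v$ have dimension $2n$ and discriminant $\operatorname{disc}E$. Their Hasse invariants are almost all zero and have sum zero. By the classical existence theorem ([O'M, 72:1], used only here), such a family is the family of localizations of a space $q$ over $k$.

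Then $C\in\mathcal C(E,q)$, and its odd indices are exactly the six chosen ones. So $C$ is connected but not balanced. By Proposition 3.3.1, no element of $\mathcal C(E,q)$ is balanced. Hence $(E,q)$ is not realizable, and (b) fails. ∎

## §4. Two examples

### 4.1. CM algebras

We recover the theorem stated in the introduction of [B1].

**Corollary 4.1.1.** *Let every $K_i$ be a CM field, with $\sigma$ acting as complex conjugation. Then $(E,q)$ is realizable if and only if $\operatorname{disc}q=\operatorname{disc}E$, the hyperbolicity condition holds, and both entries of every signature of $q$ are even.*

**Proof.** The field $k\subset F_i$ is totally real. Each real place $v$ lies in every $V_i$ and has $\rho_v=0$. So the graph $I$ is complete, and Corollary 3.1.2 applies. ∎

### 4.2. An algebra with two large components

Condition (a) of Proposition 3.3.2 holds whenever $|I|\leq5$. It can fail for $|I|=6$, by a variant of the usual counterexamples to the Hasse principle (cf. [PR, 7.5]).

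Take $k=\mathbf Q$ and
$$K_i/F_i=\mathbf Q(\sqrt{13})/\mathbf Q\quad(i=1,2,3),$$
$$K_j/F_j=\mathbf Q(\sqrt{13},\sqrt{17})/\mathbf Q(\sqrt{13})\quad(j=4,5,6).$$

In every $\mathbf Q_v$, one of $13$, $17$ and $13\cdot17$ is a square. Indeed, $17$ is a square at $2$, $13$ and $\infty$, and $13$ is a square at $17$. At the other places this follows from the multiplicativity of the Legendre symbol.

If $v\in V_1$, then $13$ is not a square in $\mathbf Q_v$. So $17$ is a square in $\mathbf Q_v(\sqrt{13})$, and $v\notin V_4$. The components are therefore $\{1,2,3\}$ and $\{4,5,6\}$. Proposition 3.3.2 gives a space $q$ of dimension $18$ over $\mathbf Q$ such that $\mathcal C(E,q)$ contains a connected collection, although $O(q)$ has no maximal torus of type $(E,\sigma)$.
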